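\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\sgn}{\mathop{\rm sgn}\nolimits}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\large\bf The Five-Loop $\gamma_5$ Term of a General Yukawa Model}\\[2ex]
Claude. Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
\medskip
We compute the complete $\gamma_5$-dependent part of the five-loop
renormalization group functions of an arbitrary renormalizable theory of
scalars and fermions. This is the first order at which naive dimensional
regularization fails for these theories. The Dirac algebra is kept
four-dimensional throughout. The anomalous dimensions and the quartic beta
function receive no contribution. The Yukawa beta function receives a
scheme-independent term. Its coefficients are shown to be periods of
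six-dimensional $\varphi^3$ theory and are evaluated in closed form. The term
is non-zero for the top quark coupling and for the Wess--Zumino model.

\section*{I. Introduction}

A renormalization method that stays in four dimensions, such as differential
renormalization \cite{FJL}, needs no prescription for $\gamma_5$.
Manuel \cite{Manuel} used this fact to obtain the two-loop beta functions and
anomalous dimensions of a pseudoscalar Yukawa model.

In dimensional regularization the consistent treatment of $\gamma_5$
\cite{HV} is laborious. High-order Yukawa calculations use the naive one
\cite{CFH}, which drops the traces proportional to the Levi-Civita tensor.
We call what is lost in this way the $\gamma_5$ terms. When gauge fields are
present, such terms enter the Yukawa beta function at three loops and are
known \cite{CZ,PT}.

Our aim is to find the first $\gamma_5$ terms when there are no gauge fields.
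We take the most general massless model, with Euclidean lagrangian
\begin{equation}
{\cal L}=\tfrac12(\partial\varphi^a)^2
+\tfrac1{4!}\lambda_{abcd}\varphi^a\varphi^b\varphi^c\varphi^d
+\tfrac12\overline\Psi(\slashed\partial+\varphi^ay^a)\Psi ,
\qquad y^a=Y^a\Pi_++\bar Y^a\Pi_- .
\label{L}
\end{equation}
Here $\Psi$ is a multiplet of Majorana fields, $\Pi_\pm=(1\pm\gamma_5)/2$,
the $Y^a$ are complex symmetric matrices, and $\bar Y^a$ is the complex
conjugate of $Y^a$.

The results of \cite{Manuel} have been extended to four \cite{Zerf} and five
\cite{GMMS} loops for one real scalar, a case with no $\gamma_5$ terms. For
the general model (\ref{L}), Steudtner \cite{St} obtained the four-loop
functions and showed that they contain no $\gamma_5$ terms. Chakraborty and
Moch \cite{CM} pointed out that a fermion loop with six legs can produce one
at five loops. To our knowledge it has not been evaluated. Here we evaluate
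all five-loop $\gamma_5$ terms for arbitrary couplings. The result is
Eq.~(\ref{main}).

Section II isolates the diagrams, Section III turns them into scalar
integrals, and Section IV computes these integrals in coordinate space.
Section V gives the result and a check against published coefficients, and
Section VI contains the discussion.

\section*{II. Odd traces up to five loops}

We replace every factor $1/p^2$ by
\begin{equation}
\Delta(p)=\int_{1/\Lambda^2}^{1/M^2}d\tau\,e^{-\tau p^2},
\end{equation}
so that the fermion propagator is $-i\slashed p\,\Delta(p)$. All integrals
are then absolutely convergent and $O(4)$ covariant. The counterterms,
including a scalar mass, are fixed by the Taylor coefficients of the 1PI
functions at zero momentum, and $M$ is the renormalization scale. Other
schemes are considered in Section V.

We set $\gamma_5=\gamma_1\gamma_2\gamma_3\gamma_4$, so that
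$\tr(\gamma_5\slashed a\slashed b\slashed c\slashed d)=4\epsilon(a,b,c,d)$.
A closed fermion loop has an even number of vertices, and its numerator is
\begin{equation}
\Tr(y^{a_1}\slashed p_1\cdots y^{a_{2k}}\slashed p_{2k})
={\rm Re}\,T\,\tr(\slashed p_1\cdots\slashed p_{2k})
+i\,{\rm Im}\,T\,\tr(\gamma_5\slashed p_1\cdots\slashed p_{2k}),
\label{split}
\end{equation}
with $T=\tr(Y^{a_1}\bar Y^{a_2}\cdots\bar Y^{a_{2k}})$. We call the two terms
even and odd. An open line also becomes a trace when it is projected on the
tree-level structure, with $\Pi_+$ for the vertex and $\Pi_+\slashed p$ for
the self-energy. It splits in the same way. No pseudoscalar can be built from
one external momentum, so the number of odd traces must be even. The
$\gamma_5$ terms are those with at least two.

Take an odd closed loop. Integrate over its momentum and over the momenta of
any scalar lines with both ends on it. The result is a pseudoscalar function
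of the momenta that enter, and it vanishes unless four of them are
independent. Hence at least five lines with non-zero momentum must leave the
loop. The number of lines leaving it is even, so there are at least six. An
odd open line needs four propagators in a vertex diagram and three in a
self-energy diagram.

Let a diagram have $L\le5$ loops, $n_3$ Yukawa vertices and $n_4$ quartic
vertices. There are four cases.
\begin{itemize}
\item Scalar self-energy, $n_3+2n_4=2L\le10$. Two odd loops would need twelve
vertices.
\item Fermion self-energy, $n_3+2n_4=2L\le10$. The only candidate is a
hexagon together with an open line of four vertices. The six lines leaving
the hexagon cannot end on these four vertices.
\item Quartic vertex, $n_3+2n_4=2L+2\le12$. The only candidate is a pair of
hexagons. External lines carry zero momentum, so each hexagon can have at
most one of them, whereas there are four.
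\item Yukawa vertex, $n_3+2n_4=2L+1\le11$. We need $L=5$, a hexagon and an
open line of five ve�rtices. The external scalar ends on the hexagon, whose
other five lines end on the open line.
\end{itemize}
Counterterms have the form of the original vertices, and a five-loop
contribution that contains one has fewer than five explicit loops. By
induction, such contributions have no $\gamma_5$ terms. This recovers the
four-loop statement of \cite{St} and leaves a single five-loop family, of the
k�ind indicated in \cite{CM}.

\section*{III. Five-loop order}

Number the vertices of the hexagon $0,\dots,5$, with the external scalar at
$0$. A diagram is a permutation $\sigma\in S_5$: the $j$-th vertex of the open
line is joined to the vertex $\sigma_j$. Let $q_i$ be the momentum entering
the hexagon at $i$, with $q_1+\dots+q_5=0$. The fermion momenta are
\[
l_i=l_0-(q_1+\dots+q_i),\qquad k_j=q_{\sigma_1}+\dots+q_{\sigma_j},
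\]
on the hexagon and on the open line respectively, and $l_5=l_0$. Define
\begin{equation}
T^a=\tr(Y^a\bar Y^{b_1}Y^{b_2}\bar Y^{b_3}Y^{b_4}\bar Y^{b_5}),\qquad
Y_\sigma=Y^{b_{\sigma_1}}\bar Y^{b_{\sigma_2}}Y^{b_{\sigma_3}}
\bar Y^{b_{\sigma_4}}Y^{b_{\sigma_5}} .
\label{TY}
\end{equation}

The odd part of the open line, projected with $\frac12\tr\Pi_+$, is
$Y_\sigma\,\epsilon(k_1,\dots,k_4)$. Since the $q_i$ add up to zero,
\[
\epsilon(k_1,\dots,k_4)=\sgn\sigma\;\epsilon(q_1,\dots,q_4).
\]
In the hexagon, $\slashed l_0\gamma_5\slashed l_0=-l_0^2\gamma_5$. Including
the factor $(-i)^6$, its odd part is
$4i\,{\rm Im}\,T^a\,l_0^2\,\epsilon(l_1,\dots,l_4)$. A Majorana loop carries
a factor $-\frac12$, so the correction to the vertex $Y^a$ is
\begin{equation}
\delta Y^a=-2i\sum_\sigma\sgn\sigma\;Y_\sigma\,{\rm Im}\,T^a\;I_\sigma ,
\label{dY}
\end{equation}
where
\[
I_\sigma=\int\frac{d^4l_0\,d^4q_1\cdots d^4q_4}{(2\pi)^{20}}\,
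\epsilon(l_1,\dots,l_4)\,\epsilon(q_1,\dots,q_4)\;l_0^2\Delta(l_0)^2
\prod_{j=1}^4\Delta(l_j)\Delta(k_j)\prod_{i=1}^5\Delta(q_i).
\]

We introduce fourteen Schwinger parameters, with $\tau_i$ for $l_i$. The
factor $l_0^2\Delta(l_0)^2$ acts as one propagator. Its weight in $\tau_0$ is
bounded, equals one for $2/\Lambda^2<\tau_0<1/M^2$, and vanishes outside
$[2/\Lambda^2,2/M^2]$.

The function $\epsilon(l_1,\dots,l_4)$ is affine in $l_0$. It equals
$\epsilon(q_1,\dots,q_4)$ at $l_0=0$, and it vanishes when any of
$l_1,\dots,l_4$ does. The Gaussian integral over $l_0$ therefore gives
\[
\frac{\pi^2}{A^2}\,\frac{\tau_0}{A}\,\epsilon(q_1,\dots,q_4),
\qquad A=\tau_0+\dots+\tau_4 ,
\]
and leaves an exponential $\exp(-\sum N_{ij}\,q_i\cdot q_j)$ with a
$4\times4$ matrix $N$. By Wick's theorem,
\[
\int d^4q_1\cdots d^4q_4\;\epsilon(q_1,\dots,q_4)^2\,
e^{-\sum N_{ij}q_i\cdot q_j}=\frac{4!}{2^4}\,\frac{\pi^8}{(\det N)^3}.
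\]
The product $U=A\det N$ is the first Symanzik polynomial of the diagram, and
\begin{equation}
I_\sigma=\frac32\,\frac1{(16\pi^2)^5}\int\prod_e d\tau_e\;\frac{\tau_0}{U^3}.
\label{six}
\end{equation}
The factor $\tau_0$ restores the two separate propagators of momentum $l_0$.
Thus (\ref{six}) is the integral of {\em the same diagram in six-dimensional
$\varphi^3$ theory}. That Gram determinants shift the dimension is well known
\cite{BDK,Tar}. Here the two Levi-Civita tensors shift all five loops at once.

Join the three external legs at a new vertex $0'$, and call $i'$ the vertex
joined to $i$. The completed graph consists of the hexagons $(0\,1\cdots5)$
and $(0'\,\sigma_1'\cdots\sigma_5')$ and the six edges $ii'$. We label it by
the word $0\sigma_1\cdots\sigma_5$.

A cut of this graph has at least four edges if it splits both hexagons, and
six if it splits neither. If it separates $k$ vertices of one hexagon from
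everything else, it has at least $k+2$. So the only three-edge cuts surround
a single vertex. There are therefore no subdivergences, and by power counting
\cite{Wein}
\begin{equation}
\int\prod_e d\tau_e\,\frac{\tau_0}{U^3}=P_\sigma\ln\frac\Lambda M+\mbox{finite},
\qquad
P_\sigma=\int\prod_v\frac{d^6x_v}{\pi^3}\prod_{\rm edges}\frac1{(x_v-x_{v'})^4}.
\label{period}
\end{equation}
The second expression is the coordinate-space form of the period of the
completed graph \cite{Sch,BS}. Three vertices are not integrated and sit at
points $z_1,z_2,z_3$ with unit mutual distances. By conformal invariance it
does not matter which three.

\section*{IV. The six-dimensional integrals}

All five-loop $\varphi^3$ periods have been computed by Borinsky and Schnetz
\cite{BS} with computer algebra, and we claim no novelty for their values. We
give a direct derivation of the ones we need, so that (\ref{main}) can be
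checked without other input than two known $\varphi^4$ periods.

\subsection*{Reduction to one point}

Call an edge heavy if it is $1/x^4$ (weight 2) and light if it is $1/x^2$
(weight 1). Each vertex has total weight 6. We use four standard rules.
\begin{itemize}
\item[(S)] Star-triangle: a vertex with three heavy edges can be deleted if
the weight between each pair of its neighbours is raised by one.
\item[(D)] A conformal four-point function with equal weights at all points
is invariant under double transpositions, because the cross ratios are.
\item[(T)] Twist \cite{DHSS,Sch}, a consequence of (D): if a vertex has heavy
edges to $p,q$ and light edges to $r,s$, the two types can be exchanged,
provided the weight of $pq$ is raised by one and that of $rs$ is lowered by
one.
\item[(P)] Pentagon rule, cf.\ \cite{BDK}: let $V_k$ be the integral over a
vertex with five neighbours, the edge to $x_k$ being the heavy one. Then
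$\sum_k(x_j-x_k)^2V_k$ is the four-dimensional box integral of the neighbours
other than $x_j$.
\end{itemize}
To see (P), use Symanzik's projective form \cite{Sym}
$V_k=2\int a_kF^{-3}$, with $F=\sum_{j<k}a_ja_k(x_j-x_k)^2$. The sum is then
$-\int\partial F^{-2}/\partial a_j=\int_{a_j=0}F^{-2}$.

Put $w_i=(x-z_i)^2$, $W=w_1w_2w_3$ and $\av X=\int_xX=\int d^6x\,X/\pi^3$.
This average is symmetric in $1,2,3$. Define
\begin{gather}
B_i=\int_y\frac{w_i(y)}{W(y)^2(x-y)^2}
=w_i\int_y\frac1{W(y)w_i(y)(x-y)^4},\label{box}\\
g_i=\int_y\frac{B_i(y)}{W(y)(x-y)^4},\qquad
f=\int_y\frac{B_3(y)}{W(y)w_2(y)(x-y)^2}.\nonumber
\end{gather}
Let $\phi$ be the four-dimensional box
$\int d^4y/(\pi^2W(y)(x-y)^2)$, as a function of the $w_i$. Symanzik's form
gives $B_i=-w_i\,\partial\phi/\partial w_i$, so that $\phi=B_1+B_2+B_3$.

We also need integrals over two vertices $y,y'$, joined to each other and to
$z_1,z_2,z_3,x$. In $H$ the only heavy edge is $yy'$. In $H_3$ the heavy
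edges are $yz_1$ and $y'z_2$, and $H_1,H_2$ are defined cyclically. Apply (P)
at $y$ with $x_j=y'$, multiply by $w_3(y')/(W(y')^2(x-y')^2)$, integrate over
$y'$ and use (D). This gives $2H_3+2g_3=\phi B_3$. The choice $x_j=x$, with
the factor $1/(W(y')(x-y')^4)$, gives $H+\sum H_i=\sum g_i$. Hence
\begin{equation}
H_3=\tfrac12\phi B_3-g_3,\qquad H=2(g_1+g_2+g_3)-\tfrac12\phi^2 .
\label{H}
\end{equation}

The graph is unchanged if the letters of the word are mapped by
$i\to k\pm i\pmod 6$, or if the cyclic word is read from another letter or
backwards. It is also unchanged by $\sigma\to\sigma^{-1}$. The 120
permutations fall into ten classes. Table 1 lists them, and shows how (S) and
(T) bring each period to the form $\av X$.

\begin{table}[ht]
\centering\small
\begin{tabular}{ccrllll}
\hline
&word&size&(S) at&(T) at&$z_1,z_2,z_3,x$&$X$\\ \hline
$P_1$&012345&2&$1,3,5,0',2',4'$&&$1',5',4,2$&$B_3^2/(w_1^2w_3^2)$\\
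$P_2$&012354&12&$1,3,5,0',2'$&&$0,4,3',1'$&$fB_3/(w_1^2w_3^2)$\\
$P_3$&012543&6&$1,3,5,0',2',4'$&&$0,2,3',5'$&$B_3^2/(Ww_3)$\\
$P_4$&014523&4&$1,3,5,0',2',4'$&&$4,5',3',2$&$H/(Ww_3)$\\
$P_5$&013254&12&$1,3,5,2',4'$&&$0',3',2,0$&$HB_3/(w_1^2w_3)$\\
$P_5$&015342&6&$1,3,5,0',4'$&&$1',3',4,0$&$HB_3/(w_1^2w_3)$\\
&or&&$1,3,5,0',4'$&$1',3'$&$4,0,3',1'$&$B_3^3/(w_2w_3^2)$\\
$P_6$&021543&24&$1,3,5,2',4'$&$1'$&$2,0,3',5'$&$fB_3/(Ww_3)$\\
$P_7$&015324&24&$0,2,4,1',3'$&$2'$&$2',5,3,0'$&$B_1B_3^2/W$\\
$P_8$&013524&24&$1,3,5,0',2'$&&$4,1',5',2$&$H_3B_1/W$\\
$P_9$&024153&6&$1,3,5,0',4'$&&$1',3',4,0$&$HB_3/W$\\ \hline
\end{tabular}
\caption{The ten classes and their reduction. The classes of $P_7$ and $P_8$
include the inverse words 014352 and 014253.}
\end{table}

Using the second form of (\ref{box}) and applying (S) at $x$, we also
recognize the reduced graphs of $P_3$ and $P_4$ in
\begin{equation}
P_3=\av{B_1B_3^2/(w_1w_3^2)},\qquad P_4=\av{B_1B_2B_3/W}.
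\label{alt}
\end{equation}

\subsection*{Cylindrical coordinates}

All integrands are homogeneous in the $w_i$, so we may set
\[
w_1=e^t,\qquad w_2=e^{-t},\qquad w_3=W=\xi=2\cosh t-2\cos\theta .
\]
We write $c=\cos\theta$, $s=\sin\theta$, $\kappa=\cosh t$, $\ell=\ln\xi$, and
a dot for $\partial_t$. Then
\[
\av X=\tfrac43[s^2X],\qquad
[X]=\frac2\pi\int_{-\infty}^\infty dt\int_0^\pi d\theta\,s^2X .
\]
The bracket $[X]$ is one half of $\int d^4x/\pi^2$ applied to the extension
of $X$ of degree $-4$ in the $w_i$. It too is symmetric in $1,2,3$.

The four-dimensional ladder functions \cite{UD} are $\phi_1=1/\xi$,
$\phi_2=\phi$ and $\phi_3$. The Gegenbauer method \cite{CKT} gives, for
$\psi_k=s\phi_k$,
\begin{equation}
(\psi_1,\psi_2,\psi_3)=\sum_{m\ge1}
\Big(1,\ \frac{2(1+m|t|)}{m^2},\ \frac{2(3+3m|t|+m^2t^2)}{m^4}\Big)
e^{-m|t|}\sin m\theta .
\label{series}
\end{equation}
With $\nabla=(\partial_t,\partial_\theta)$ it follows that
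\begin{equation}
\nabla^2\psi_k=-4\psi_{k-1},\qquad \dot\phi=-2t/\xi,\qquad
\dot\phi_3=-t\phi,\qquad \partial_\theta\psi_2=2t\dot\kappa/\xi-\ell .
\label{der}
\end{equation}

In six dimensions, a heavy edge acts on $e^{pt}$ times a spherical harmonic of
degree $m-2$ with the eigenvalue $4/(m^2-p^2)$. This is the four-dimensional
eigenvalue, and $\frac12\partial_c(\sin m\theta/s)=C^{(2)}_{m-2}(c)$.
Therefore
\[
\Phi\equiv B_3/w_3=\tfrac12\partial_c\phi,\qquad g_3=\tfrac12\partial_c\phi_3 .
\]
We identify functions with their eigenvalues as kernels. Put
$u,v=4/(m^2-(p\mp1)^2)$. Then $e^{t}\xi^{-2}=u$, $e^{-t}\xi^{-2}=v$, a light
edge is $uv$, and
\[
B_1=u^2v,\quad B_2=uv^2,\quad B_3=u^2v^2,\quad f=u^3v,\quad
w_1g_3=u^3,\quad w_1\Phi=u^2,\quad w_2\Phi=v^2 .
\]
The average of a product is $\av{XX'}=\Tr X(p)X'(-p)$, where
$\Tr=\sum_m\frac1{12}m^2(m^2-1)\int dp/2\pi i$. Multiplication by $t$ is
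$-\partial_p$. We have
\[
\partial_pu=\tfrac12(p-1)u^2,\qquad \partial_pv=\tfrac12(p+1)v^2,\qquad
puv=v-u .
\]
Differentiating $u^2v$ and $uv$ gives two identities. With
$\ell_{ij}=\ln(w_i/w_j)$, they read
\begin{equation}
f=\tfrac12\phi+\tfrac12\ell_{12}B_1-w_1g_3,\qquad
\ell_{12}=w_3(B_1-B_2)+(w_1-w_2)B_3 .
\label{logs}
\end{equation}

\subsection*{Four-dimensional integrals}

We write $\zeta_n=\zeta(n)$. Parseval's formula applied to (\ref{series})
gives
\begin{gather*}
[\phi/\xi]=3\zeta_3,\qquad [t^2/\xi^2]=\tfrac12\zeta_3,\qquad
[\phi^2]=[\phi_3/\xi]=10\zeta_5,\\
[t^2\phi/\xi]=\tfrac52\zeta_5,\qquad [\phi\phi_3]=35\zeta_7,\qquad
[t^2\phi^2]=14\zeta_7 .
\end{gather*}
Symmetry gives $[\kappa\phi^2/\xi]=[\phi^2]$. The two cited inputs are the
five-loop $\varphi^4$ periods $36\zeta_3^2$ and $\frac{441}8\zeta_7$, of the
product graph and the zigzag graph \cite{Kaz,Sch}. In our notation,
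\[
[\kappa\phi^3]=18\zeta_3^2,\qquad
[\kappa\phi\phi_3/\xi]=\tfrac{441}{16}\zeta_7 .
\]
Integrating by parts in $t$, with $2\dot\kappa/\xi^2=-\partial_t\xi^{-1}$ and
$\kappa=\ddot\kappa$, we find
\[
[t\dot\kappa\phi/\xi^2]=\zeta_3,\qquad
[t\dot\kappa\phi_3/\xi^2]=\tfrac{15}4\zeta_5,\qquad
[t\dot\kappa\phi^2/\xi]=3\zeta_3^2 .
\]
Since $\int\psi_2^2\,\partial_\theta\psi_2\,d\theta=0$, the last value and
(\ref{der}) give $[\ell\phi^2]=6\zeta_3^2$. Next, expand
$s/\xi^2=\sum_m me^{-m|t|}\sin m\theta/(2\sinh|t|)$ and use Euler's
$\zeta(3,1)=\zeta_4/4$:
\[
[t^2\kappa\phi/\xi^2]
=\sum_{n\ge m\ge1}\big(1-\tfrac12\delta_{mn}\big)
\Big(\frac1{mn^3}+\frac3{2n^4}\Big)=\tfrac32\zeta_3 .
\]
One more integration by parts gives
$[t\kappa\dot\kappa\phi^2/\xi^2]=5\zeta_5+\frac32\zeta_3^2-3\zeta_3$.

Two logarithmic integrals remain. We have $\nabla^2\ell=0$ for $\xi\neq0$,
$(\nabla\ell)^2=4\kappa/\xi-1$ and
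$\nabla\ell\cdot\nabla\psi_2=-2\ell\psi_1$. Hence
\begin{equation}
\nabla^2(\ell\psi_2)=-8\ell\psi_1,\qquad
\nabla^2(\ell^2\psi_2)=2(4\kappa/\xi-1)\psi_2-12\ell^2\psi_1 .
\label{lap}
\end{equation}
There are no contact terms, because $\psi_2$ vanishes at $\xi=0$. Integrating
against $\psi_3$,
\[
[\ell\phi_3/\xi]=3\zeta_3^2,\qquad
12[\ell^2\phi_3/\xi]-4[\ell^2\phi^2]=\tfrac{301}2\zeta_7 .
\]
For a second relation we use the four-dimensional eigenvalue of the kernel
$\xi^{\delta-1}$ \cite{CKT}. With $x_\pm=(m\pm p)/2$ it is
\[
e(\delta)=\frac{\Gamma(1+\delta)}{\Gamma(1-\delta)}
\prod_\pm\frac{\Gamma(x_\pm-\delta/2)}{\Gamma(x_\pm+1+\delta/2)}
=e_0+\delta e_1+\tfrac12\delta^2e_2+\cdots .
\]
Since $e(\delta)e(-\delta)=\prod_\pm(x_\pm^2-\delta^2/4)^{-1}$, we have
$e_0e_2-e_1^2=\frac14(m^2e_0^4-2e_0^3)$. By (\ref{lap}), $e_0e_1$ is the
eigenvalue of $\frac12\ell\phi$. Multiply by $e_0^2$ and take the
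four-dimensional trace $\sum_m\frac14m^2\int dp/2\pi i$. The result is
$[\ell^2\phi_3/\xi]-\frac14[\ell^2\phi^2]=\frac14(126-70)\zeta_7$, and so
\[
[\ell^2\phi^2]=\tfrac{35}2\zeta_7 .
\]

\subsection*{Back to six dimensions}

Integration by parts, together with (\ref{der}) and
$4s^2=4\kappa\xi-\xi^2-4\dot\kappa^2$, gives
\begin{align}
\av{\partial_cX}&=4[cX],\label{i0}\\
\av{X/\xi^2}&=\tfrac13[(2\kappa/\xi-1)X-2\dot\kappa\dot X/\xi],\label{i1}\\
\av{\partial_cX/\xi}&=\tfrac43[(2\kappa/\xi-1)X+\dot\kappa\dot X/\xi],\label{i2}\\
\av{\Phi X}&=\tfrac23[X(c\phi+\ell-2t\dot\kappa/\xi)],\label{i3}\\
\av{\Phi\,\partial_cX}&=-\tfrac23[X(\phi-2/\xi-4t\dot\kappa/\xi^2)].\label{i4}
\end{align}
Parseval's formula in six dimensions has an extra factor $(m^2-1)/3$, so
\[
P_3=\av{\Phi^2}=\tfrac{10}3(\zeta_3-\zeta_5),\qquad
\av{\Phi g_3}=\tfrac{35}3(\zeta_5-\zeta_7).
\]

Take $X=\phi^2$ in (\ref{i2}), and in (\ref{i1}), whose left side is then
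$S+2S'$ with the definitions
\[
S=\av{\phi B_3/(Ww_3)}=\tfrac{10}3\zeta_5-\tfrac43\zeta_3,\qquad
S'=\av{\phi B_1/(Ww_3)}=2\zeta_3 .
\]
Note that $S'-S=P_3$. Now take $X=\phi\phi_3$ in (\ref{i2}) and
$X=\phi_3/\xi$ in (\ref{i3}). This gives
\[
\av{\phi g_3/\xi}+\av{\phi_3\Phi/\xi}=\tfrac{161}{12}\zeta_7-2\zeta_3^2-5\zeta_5,
\qquad
\av{\phi_3\Phi/\xi}=\tfrac{161}{24}\zeta_7+2\zeta_3^2-5\zeta_5 .
\]
Therefore
\[
\av{\phi g_3/W}=\tfrac{161}{24}\zeta_7-4\zeta_3^2,\qquad
Z\equiv\av{B_1g_3/W}=\tfrac{147}{16}\zeta_7-2\zeta_3^2-\tfrac{35}6\zeta_5 ,
\]
where we used $\av{\phi g_3/W}=\av{\Phi g_3}+2Z$.

Put $\Theta=\av{\phi^2B_3/W}$ and $R=\av{\phi B_1B_3/W}$. By (\ref{i0}),
$\Theta=\frac23[c\phi^3]$, so that $[\xi\phi^3]=36\zeta_3^2-3\Theta$. With
$X=\xi\phi^2$, the left side of (\ref{i4}) is $4(\Theta-2R)-2\Theta$, and
$\Theta$ cancels. This choice and $X=\kappa\phi^2$ give
\[
R=2\zeta_3^2-\tfrac53\zeta_5,\qquad
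Q\equiv\av{\kappa\phi\Phi^2}=\tfrac{20}3\zeta_5-2\zeta_3-2\zeta_3^2 .
\]
To find $\Theta$, we use symmetry and then $\psi_1=-\frac14\nabla^2\psi_2$:
\[
\Theta=\tfrac13\av{\phi^3/\xi}=\tfrac13[\phi^2(\nabla\psi_2)^2]
=\tfrac13\big[\phi^2\big(\ell^2-t^2+4t(t+\ell)e^{-t}/\xi\big)\big].
\]
The exchange $2\leftrightarrow3$ turns the last term into $2(\ell^2-t^2)$.
Hence $\Theta=[\phi^2(\ell^2-t^2)]=\frac72\zeta_7$.

\subsection*{The periods}

Two applications of (S) give $P_1=\av{1/W^2}=1$.

For $P_4$ we insert (\ref{H}). Exchanging the order of integration gives
$\sum_i\av{g_i/(Ww_3)}=S$. For $P_5$, rule (S) at $x$ gives
$\sum_i\av{g_iB_3/(w_1^2w_3)}=S'$, while (\ref{i0}) and the symmetry
$2\leftrightarrow3$ give
\[
\av{\phi^2B_3/(w_1^2w_3)}=\tfrac13[\phi^3(w_1+w_2-w_3)/w_1^2]=6\zeta_3^2 .
\]
For $P_7$, Eq.~(\ref{alt}) gives $R=2P_7+P_4$. The periods $P_8$ and $P_9$
follow directly from (\ref{H}). Altogether,
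\begin{gather}
P_4=2S-\tfrac12(S+2S'),\qquad P_5=2S'-3\zeta_3^2,\qquad
P_7=\tfrac12(R-P_4),\nonumber\\
P_8=\tfrac12R-Z,\qquad P_9=2\av{\phi g_3/W}-\tfrac12\Theta .
\label{easy}
\end{gather}

For $P_6$ and $P_2$ we need two more averages. The second identity in
(\ref{logs}) reduces them to Table 1 and (\ref{alt}):
\begin{align*}
N_0&=\av{\ell_{12}B_1^2/(Ww_1)}=P_5+P_7-2P_3
=\tfrac{10}3\zeta_5-\tfrac23\zeta_3-2\zeta_3^2,\\
N_1&=\av{\ell_{12}B_1B_3/(Ww_3)}=P_7-P_4+Q-P_5-2P_3
=5\zeta_5-\tfrac{20}3\zeta_3+2\zeta_3^2 .
\end{align*}
In the second line we used $Q=\av{w_1\Phi^2B_1}+P_3+P_5$. The first identity
in (\ref{logs}) gives
\[
P_6=\tfrac12(S+N_1)-\av{w_1g_3B_3/(Ww_3)},\qquad
\av{fB_1/(Ww_1)}=\tfrac12(S+N_0)-Z .
\]
The two averages written out here have the same graph. To see this, use the
second form of (\ref{box}) for $B_3$, and restore the edges among the $z_i$
that bring each total weight to 6. Each graph is then a heavy pentagon with
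one light chord, plus two vertices joined by a heavy edge. Both of these have
light edges to the three vertices off the chord, and they have one light edge
each to opposite ends of the chord. Therefore
\begin{equation}
P_6=Z+\tfrac12(N_1-N_0).
\label{P6}
\end{equation}

Finally, $P_6-P_2=\av{fB_3(w_1-w_2)/(Ww_1w_3)}$. We apply the second identity
in (\ref{logs}), and then the first one to the term with $B_2-B_1$. The
contribution of $g_3$ is odd under $1\leftrightarrow2$ and drops out, leaving
\[
P_6-P_2=\av{f\ell_{12}/(Ww_1w_3)}
+\tfrac12\big(S'-S-N_0+\av{\ell_{12}B_1B_2/(Ww_1)}\big).
\]
The first average is $\omega=\Tr(p-1)u^5v$. Relabelling shows that the second
one plus $N_1$ is $\av{\ell_{12}B_1B_3/(Ww_1)}=2\omega$. We also have
$S'=\Tr(u^4v+u^3v^2+u^4v^2)$ and $S=P_3+2\Tr u^4v$. Integration by parts in
$p$ then gives
\[
\omega=-\tfrac14\Tr(p+1)u^4v^2=-\tfrac14(S'-S+P_3)=-\tfrac12P_3 ,
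\]
and so
\begin{equation}
P_2=P_6+\tfrac12(P_3+N_0+N_1).
\label{P2}
\end{equation}

\section*{V. Renormalization group constants}

The vertex part of the beta function is $M\partial/\partial M$ acting on the
vertex correction. At one loop this rule gives the familiar
$2Y^b\bar Y^aY^b/16\pi^2$. From (\ref{dY}), (\ref{six}) and (\ref{period}),
the five-loop $\gamma_5$ term of $dY^a/d\ln M$ is
\begin{equation}
\boxed{\;\Delta\beta^a=\frac{3i}{(16\pi^2)^5}\sum_{\sigma\in S_5}
\sgn\sigma\;P_\sigma\;Y_\sigma\;{\rm Im}\,T^a\;}
\label{main}
\end{equation}
with $Y_\sigma$ and $T^a$ defined in (\ref{TY}), and the indices
$b_1,\dots,b_5$ summed. The class of $\sigma$ is given by Table 1. By
(\ref{easy})--(\ref{P2}), the coefficients are
\begin{align*}
P_1&=1, & P_6&=\tfrac{147}{16}\zeta_7-5\zeta_5-3\zeta_3,\\
P_2&=\tfrac{147}{16}\zeta_7-\tfrac52\zeta_5-5\zeta_3, &
P_7&=\zeta_3^2+2\zeta_3-\tfrac{10}3\zeta_5,\\
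P_3&=\tfrac{10}3(\zeta_3-\zeta_5), &
P_8&=3\zeta_3^2+5\zeta_5-\tfrac{147}{16}\zeta_7,\\
P_4&=5\zeta_5-4\zeta_3, & P_9&=\tfrac{35}3\zeta_7-8\zeta_3^2,\\
P_5&=4\zeta_3-3\zeta_3^2 .
\end{align*}
The anomalous dimensions and the quartic beta function have no $\gamma_5$
terms through five loops.

These statements are unchanged by any redefinition of couplings and fields
whose terms through four loops are of the even type. Such terms map even
structures into even structures and affect (\ref{main}) only at higher order.
Five-loop terms in the redefinition first matter at six loops.

In particular, for real $Y^a$ there is no $\gamma_5$ and dimensional
regularization is consistent. Our scheme is then related to
$\overline{\rm MS}$ by a sum over diagrams with universal coefficients.
Reading each diagram as an even term extends this redefinition to complex
$Y^a$. In the resulting couplings, {\em the five-loop functions are those of
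naive dimensional regularization, with (\ref{main}) added to the Yukawa beta
function}.

\medskip
{\em Examples.} With a single real scalar, every trace $\tr(Y\bar Y)^k$ is
real. By (\ref{split}) there is then no $\gamma_5$ term at any order. This
covers the model of \cite{Manuel}.

Next take a coupling $y\,h_iQ^it+{\rm h.c.}$, with $n$ complex scalars $h_i$
and $N_c$ colours of Weyl fermions $Q^i$ and $t$. Charge conservation keeps
only the half $T^a/2i$ of ${\rm Im}\,T^a$, and only the words whose letters
alternate in parity. These are the classes $P_1,P_3,P_4$, with signs $+,-,+$.
The index $i$ runs along alternate edges of the two fermion lines, in either
of two ways on the hexagon, and each closed index loop gives a factor $n$.
Summed over the three classes, these factors are $2(n^2+1)$, $12n$ and
$2(n^2+3)$. Thus
\[
(16\pi^2)^5\Delta\beta_y
=3N_c\big\{(n^2+1)P_1-6nP_3+(n^2+3)P_4\big\}\,y^{11}.
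\]
The top quark coupling has $n=2$ and $N_c=3$, so that
\begin{equation}
(16\pi^2)^5\Delta\beta_{y_t}=9\,(5-68\zeta_3+75\zeta_5)\,y_t^{11}
\approx9.27\,y_t^{11}.
\label{top}
\end{equation}
For the Wess--Zumino model with superpotential $y\chi^3/6$, the same twelve
words each occur once, and
\begin{equation}
(16\pi^2)^5\Delta\beta_y=3(P_1-3P_3+2P_4)\,y^{11}
=3\,(1-18\zeta_3+20\zeta_5)\,y^{11}.
\label{WZ}
\end{equation}
Neither vanishes, so the naive prescription does fail at five loops.

\medskip
{\em A check.} When Yukawa models are continued to three dimensions, traces
of three Dirac matrices produce a four-loop term with a pentagon \cite{Zerf}.
Steudtner \cite{St} fixed its general coefficients by imposing supersymmetry.

Section III applies to this term with pentagons in place of hexagons. The two
three-index tensors are contracted into Kronecker deltas, and the factor
$4!/2^4$ becomes $4\cdot3\cdot2/2^3$. In the normalization of \cite{St}, each
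structure then has the coefficient $6\sgn\sigma\,P_\sigma$. Rule (S) reduces
the words 01234, 01243, 02143 and 02413 to $\Tr u^4v^2$, $\Tr u^4v$, $P_3$
and $P_4$. The identity $\Tr\partial_p(u^3v^2)=0$, with $\Tr u^3v^3=P_1$,
gives $\Tr u^4v^2=P_3+\frac13$. The four coefficients are therefore
\[
2(1+10\zeta_3-10\zeta_5),\qquad 2(7\zeta_3-10\zeta_5),\qquad
20(\zeta_3-\zeta_5),\qquad 6(4\zeta_3-5\zeta_5).
\]
These are exactly the values in Eq.~(3.21) of \cite{St}. The agreement tests
the dimension shift, the signs and the normalization against a calculation
done by a different method.

\section*{VI. Discussion}

We have determined the dependence on $\gamma_5$ of the renormalization group
functions of every scalar-fermion theory through five loops. It consists of
the single term (\ref{main}). No prescription for $\gamma_5$ was needed,
since six dimensions enter only as an exact rewriting of scalar integrals.

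We have not computed the even five-loop terms of the general model. They can
be obtained in a theory without $\gamma_5$, as was done at four loops in
\cite{St}, and adding (\ref{main}) then completes the result. Such a
calculation has a new test. If its scheme respects the non-renormalization
theorem, the naive five-loop vertex correction of the Wess--Zumino model
cannot vanish: it must be the negative of (\ref{WZ}).

At six loops, the counting of Section II allows $\gamma_5$ terms in the
anomalous dimensions and in the quartic beta function. Those diagrams include
some with (\ref{dY}) as a subdivergence, and they remain to be computed.

\begin{thebibliography}{99}
\bibitem{FJL} D.Z. Freedman, K. Johnson and J.I. Latorre,
{\em Nucl. Phys.} {\bf B371} (1992) 353.
\bibitem{Manuel} C. Manuel, {\em Differential renormalization of a Yukawa
model with $\gamma_5$}, hep-th/9210140.
\bibitem{HV} G. 't Hooft and M. Veltman, {\em Nucl. Phys.} {\bf B44} (1972)
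189; P. Breitenlohner and D. Maison, {\em Commun. Math. Phys.} {\bf 52}
(1977) 11.
\bibitem{CFH} M. Chanowitz, M. Furman and I. Hinchliffe,
{\em Nucl. Phys.} {\bf B159} (1979) 225.
\bibitem{CZ} K.G. Chetyrkin and M.F. Zoller, {\em JHEP} {\bf 06} (2012) 033.
\bibitem{PT} C. Poole and A.E. Thomsen, arXiv:1901.02749 and
arXiv:1906.04625.
\bibitem{Zerf} N. Zerf, L.N. Mihaila, P. Marquard, I.F. Herbut and
M.M. Scherer, {\em Phys. Rev.} {\bf D96} (2017) 096010.
\bibitem{GMMS} J.A. Gracey, A. Maier, P. Marquard and Y. Schr\"oder,
arXiv:2507.22594.
\bibitem{St} T. Steudtner, {\em JHEP} {\bf 10} (2025) 096, arXiv:2507.18710.
\bibitem{CM} M. Chakraborty and S.-O. Moch, arXiv:2604.10434.
\bibitem{BDK} Z. Bern, L. Dixon and D.A. Kosower,
{\em Phys. Lett.} {\bf B302} (1993) 299.
\bibitem{Tar} O.V. Tarasov, {\em Phys. Rev.} {\bf D54} (1996) 6479.
\bibitem{Wein} S. Weinberg, {\em Phys. Rev.} {\bf 118} (1960) 838.
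\bibitem{Sch} O. Schnetz, {\em Quantum periods: a census of
$\phi^4$-transcendentals}, arXiv:0801.2856.
\bibitem{BS} M. Borinsky and O. Schnetz, {\em Recursive computation of
Feynman periods}, arXiv:2206.10460.
\bibitem{DHSS} J.M. Drummond, J. Henn, V.A. Smirnov and E. Sokatchev,
{\em JHEP} {\bf 01} (2007) 064.
\bibitem{Sym} K. Symanzik, {\em Lett. Nuovo Cim.} {\bf 3} (1972) 734.
\bibitem{UD} N.I. Usyukina and A.I. Davydychev,
{\em Phys. Lett.} {\bf B305} (1993) 136.
\bibitem{CKT} K.G. Chetyrkin, A.L. Kataev and F.V. Tkachov,
{\em Nucl. Phys.} {\bf B174} (1980) 345.
\bibitem{Kaz} D.I. Kazakov, {\em Phys. Lett.} {\bf B133} (1983) 406.
\end{thebibliography}

\end{document}
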